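# A short proof of Novikov's theorem on approximate inverse scattering at fixed energy in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the convergence and stability of the $\bar\partial$-reconstruction of [Novikov 2005], which approximates a potential on $\mathbb R^3$ from its scattering amplitude at one energy $E$. The main observation is that the kernel of the nonlinear $\bar\partial$-equation is the height of an inscribed triangle, and therefore factors into two chords. As a by-product, the cutoff parameter need not be small, and the error in Fourier space gains a factor $E^{-1/2}\ln E$.

## 1. Introduction

We study the equation
$$-\nabla^2\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^3,\quad E>0.\tag{1.1}$$
Its scattering amplitude $f$ is a function on $\mathcal M_E=\mathbb S_E\times\mathbb S_E$, where $\mathbb S_E=\{k\in\mathbb R^3:k^2=E\}$.

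**Problem 1.** Recover $v$, approximately and stably, from $f$ at a single energy $E$.

Put $\hat v(p)=(2\pi)^{-3}\int e^{ipx}v(x)\,dx$. Suppose, for example, that
$$(1+|x|)^s\partial^Jv\in L^1(\mathbb R^3)\ \text{ for } |J|\le n,\qquad n>3,\quad s>0.\tag{1.2}$$
The Born approximation $f(k,l)\approx\hat v(k-l)$ gives $\hat v$ on the ball $|p|<2\sqrt E$. The linearized problem is thus solved with uniform error $O(E^{-(n-3)/2})$.

In [No1] the analogous linearized rate was attained for the nonlinear problem in two dimensions. In [No2], building on [F], [BC] and [HN], Novikov treated three dimensions. Suppose that $\hat v$ is Hölder continuous and decays like $|p|^{-\mu}$. For small $\tau$ and large $E$, his Theorem 1 reconstructs $\hat v$ on $|p|<2\tau\sqrt E$ with error $O(E^{-(\mu-\mu_0)/2})$ in the supremum norm with weight $(1+|p|)^{\mu_0}$, where $2\le\mu_0\le\mu$. His Theorem 2 shows that the procedure is stable.

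This method was implemented in [ABR] and adapted to zero energy in [No3], [No4]. In [No5] a different, iterative method was given for compactly supported potentials. It uses fewer data, but its error exponents stay below $(n-3)/6$.

Here we prove Theorems 1 and 2 of [No2] for the original procedure. The procedure, the coordinates, and the plan of combining the Cauchy–Green formula with a contraction are Novikov's. The technical core of his proof, Sections 9–11 of [No2], is replaced by three observations.

1. The kernel of the $\bar\partial$-equation equals $|\xi|\,|p+\xi|/(2|\mathrm{Re}\,k|)$ in modulus. This reduces the bilinear estimate to one elementary integral.
2. The Cauchy integral of the exact boundary data is bounded by the Cauchy–Green identity itself. So the error estimate needs no Hölder bound for these data and no singular integral estimate.
3. Moving along the boundary circle amounts to rotating $f$. So the regularity needed for stability follows from Lipschitz dependence on $f$ in the supremum norm.

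No lemma of [No2] is used. We take from the literature only the facts (A)–(C) on the direct problem, which [No2] also quotes from earlier work.

Section 2 states these facts. Sections 3–6 set up the reconstruction, and Section 7 contains the theorems. The remaining proofs are in Sections 8 and 9.

## 2. Scattering data and preliminaries

Products of vectors in $\mathbb C^3$ are bilinear, and $\langle p\rangle=(1+p^2)^{1/2}$. Let $C^{\alpha,\mu}$ be the space of functions $u$ on $\mathbb R^3$ with finite norm
$$\|u\|_{\alpha,\mu}=\sup_{p,\ 0<|\xi|\le1}\bigl(|w(p)|+|\xi|^{-\alpha}|w(p+\xi)-w(p)|\bigr),\qquad w=\langle p\rangle^\mu u.$$
Let $\mathcal H_{\alpha,\mu}$ be the closure of $C_0^\infty$ in this space. Throughout,
$$\hat v\in\mathcal H_{\alpha,\mu},\quad \|\hat v\|_{\alpha,\mu}\le N,\quad 0<\alpha<1,\quad 2\le\mu_0\le\mu,\quad E>1.\tag{2.1}$$

For $k\in\mathbb C^3\setminus\mathbb R^3$, the Faddeev function $H(k,\cdot)\in C^{\alpha,\mu}$ is defined by
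$$H(k,p)=\hat v(p)-\int_{\mathbb R^3}\frac{\hat v(p+\xi)H(k,-\xi)}{\xi^2+2k\xi}\,d\xi.\tag{2.2}$$
For real $k$ and a unit vector $\gamma$, the function $H_\gamma(k,\cdot)$ is defined by the same equation with $k+i0\gamma$ in the denominator. Put $h_\gamma(k,l)=H_\gamma(k,k-l)$. The scattering amplitude is $f(k,l)=h_{k/|k|}(k,l)$. It obeys the reciprocity law $f(k,l)=f(-l,-k)$.

**(A)** ([No1, Proposition 1.1]; see also [ER, Theorem 2.1].) *Let $0<\sigma<1$. If $k^2$ is real and $k^2\ge1$, the integral operators in the equations for $H$ and $H_\gamma$ have norm at most $c_1(\alpha,\mu,\sigma)\|\hat v\|_{\alpha,\mu}|\mathrm{Re}\,k|^{-\sigma}$ on $C^{\alpha,\mu}$.*

Fix $\sigma$, and assume from now on that
$$\eta=c_1NE^{-\sigma/2}<1.$$
For $k^2=E$ we have $|\mathrm{Re}\,k|\ge\sqrt E$, and the Neumann series gives
$$\|H(k,\cdot)\|_{\alpha,\mu},\ \|H_\gamma(k,\cdot)\|_{\alpha,\mu}\le\frac N{1-\eta},\qquad \lim_{|k|\to\infty}H(k,p)=\hat v(p).\tag{2.3}$$

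**(B)** ([F], [HN].) *Let $k,l\in\mathbb S_E$ and $\gamma k=0$. Then $H(k+i\varepsilon\gamma,p)\to H_\gamma(k,p)$ as $\varepsilon\downarrow0$, and*
$$h_\gamma(k,l)=f(k,l)+\frac{\pi i}{\sqrt E}\int_{m\in\mathbb S_E,\ m\gamma>0}h_\gamma(k,m)f(m,l)\,dm.\tag{2.4}$$

**(C)** ([BC], [HN].) *For nonreal $k$ with $k^2=E$, the function $H$ is continuous and*
$$\frac{\partial H}{\partial\bar k_j}(k,p)=-2\pi\int_{\mathbb R^3}\xi_jH(k,-\xi)H(k+\xi,p+\xi)\,\delta(\xi^2+2k\xi)\,d\xi.\tag{2.5}$$
Here $\delta$ is the Dirac function on $\mathbb C=\mathbb R^2$.

For a function $g$ on $\mathcal M_E$ put $|g|_\nu=\sup\langle k-l\rangle^\nu|g(k,l)|$. The class $\mathcal F$ of *admissible data* consists of all $g$ such that $|g|_\mu\le K_1$ and
$$|g(k,l)-g(k',l')|\le K_2\langle k-l\rangle^{-\mu}\bigl(|k-k'|^\alpha+|l-l'|^\alpha\bigr)\tag{2.6}$$
whenever $|k-k'|\le1$ and $|l-l'|\le1$. We fix
$$K_1\ge N/(1-\eta),\qquad K_2\ge\max\bigl(K_1,\ c_2(\mu)N/(1-\eta)\bigr).$$
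For a suitable constant $c_2(\mu)$ we then have $f\in\mathcal F$. Indeed, (2.3) controls the dependence on $l$, and reciprocity controls the dependence on $k$.

## 3. Coordinates and boundary values

Fix $0<\tau<1$, put $R=2\tau\sqrt E$, and let
$$\Omega=\{(k,p)\in(\mathbb C^3\setminus\mathbb R^3)\times(\mathbb R^3\setminus0):\ k^2=E,\ p^2=2kp\},\qquad \Omega^\tau=\Omega\cap\{|p|<R\}.$$
Functions on $\Omega^\tau$ are extended by zero to $\Omega$, and $\chi$ is the indicator of $\Omega^\tau$. For Borel functions on $\Omega$ put
$$\|U\|_\nu=\sup(1+|p|)^\nu|U(k,p)|.$$
The same notation is used for functions of $p$ alone, with the supremum over $0<|p|<R$. By (2.3),
$$\|H\|_\mu\le A:=2^{\mu/2}N/(1-\eta).\tag{3.1}$$

For $0<|p|<R$ choose a unit vector $\theta\perp p$, Borel in $p$. Put $\omega=p\times\theta/|p|$ and $a=(E-p^2/4)^{1/2}$. The equations of $\Omega$ say that $(k-p/2)p=0$ and $(k-p/2)^2=a^2$. Expanding $k-p/2$ in the basis $\theta\pm i\omega$, we see that the fibre of $\Omega$ over $p$ consists of two punctured discs:
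$$k_\pm(z,p)=\frac p2+\frac a2\bigl(z(\theta\mp i\omega)+z^{-1}(\theta\pm i\omega)\bigr),\qquad0<|z|<1.$$
We write $U_\pm(z,p)=U(k_\pm(z,p),p)$. For $z=\rho e^{it}$,
$$k_\pm=\frac p2+\frac a2(\rho^{-1}+\rho)\,\mathbf e+\frac{ia}2(\rho^{-1}-\rho)\,\gamma,\tag{3.2}$$
where $\mathbf e=\theta\cos t\pm\omega\sin t$ and $\gamma=\pm\,p\times\mathbf e/|p|$.

For $|\zeta|=1$, the vector $k=k_\pm(\zeta,p)$ is real, both $k$ and $k-p$ lie on $\mathbb S_E$, and $\gamma k=0$. Define
$$b_\pm(\zeta,p)=h_\gamma(k,k-p).\tag{3.3}$$

**Lemma 1.** *$H_\pm(\rho\zeta,p)\to b_\pm(\zeta,p)$ as $\rho\uparrow1$.*

See Section 9 for the proof.

## 4. The $\bar\partial$-equation on $\Omega^\tau$

Let $k=k_\pm(z,p)$ and $r=|\mathrm{Re}\,k|$. The set
$$S_k=\{\xi\in\mathbb R^3:\xi^2+2k\xi=0\}$$
is the circle with centre $-\mathrm{Re}\,k$ and radius $r$ in the plane $\gamma^\perp$, which is spanned by $p$ and $\mathbf e$. It passes through $0$ and $-p$. Let $d\varphi$ be its angular measure.

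On $S_k$, the real and imaginary parts of $\xi^2+2k\xi$ have orthogonal gradients of lengths $2r$ and $2|\mathrm{Im}\,k|$. Hence $\delta(\xi^2+2k\xi)\,d\xi=d\varphi/(4|\mathrm{Im}\,k|)$. Also,
$$\frac{\partial\bar k}{\partial\bar z}=\frac a{2\bar z}\bigl((\rho-\rho^{-1})\mathbf e+i(\rho+\rho^{-1})\gamma\bigr),\qquad\text{so}\qquad \xi\,\frac{\partial\bar k}{\partial\bar z}=-\frac{|\mathrm{Im}\,k|}{\bar z}\,\mathbf e\xi\quad\text{on }S_k.$$
Since $k$ is holomorphic in $z$, equation (2.5) becomes
$$\partial_{\bar z}H_\pm=\{H,H\}_\pm,\tag{4.1}$$
where
$$\{U,V\}_\pm(z,p)=\frac\pi{2\bar z}\int_{S_k}(\mathbf e\xi)\,U(k,-\xi)\,V(k+\xi,p+\xi)\,d\varphi.\tag{4.2}$$
The arguments of $U$ and $V$ belong to $\Omega$, except at the two points $\xi=0,-p$.

**Lemma 2.** *For $\nu\ge2$, $0<|z|<1$ and $0<|p|<R$,*
$$|\{U,V\}_\pm(z,p)|\le\frac{c_4\|U\|_\nu\|V\|_\nu}{(1+|z|^2)(1+|p|)^\nu},\qquad c_4=\frac{3\pi^2(1+\ln(1+R))}{\sqrt{(1-\tau^2)E}}.$$

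See Section 8 for the proof. The names $c_4$, $c_5$ follow [No2].

## 5. Approximate finding of $H$ from its boundary values

Define functions $H^0$ and $M(U,V)$ on $\Omega^\tau$ by
$$H^0_\pm(z,p)=\frac1{2\pi i}\int_{|\zeta|=1}\frac{b_\pm(\zeta,p)}{\zeta-z}\,d\zeta,\tag{5.1}$$
$$M(U,V)_\pm(z,p)=-\frac1\pi\iint_{|\zeta|<1}\frac{\{U,V\}_\pm(\zeta,p)}{\zeta-z}\,d^2\zeta.\tag{5.2}$$
Put
$$c_5=\sup_{|z|<1}\frac1\pi\iint_{|\zeta|<1}\frac{d^2\zeta}{(1+|\zeta|^2)|\zeta-z|}\le2,\qquad\kappa=c_4c_5.$$
By Lemma 2,
$$\|M(U,V)\|_\nu\le\kappa\|U\|_\nu\|V\|_\nu,\qquad\nu\ge2.\tag{5.3}$$
Note that $\kappa=O(E^{-1/2}\ln E)$ as $E\to\infty$, uniformly for $\tau$ bounded away from $1$.

**Lemma 3.** *We have $\chi H=H^0+M(H,H)$. Consequently, $\|H^0\|_\mu\le A+\kappa A^2$.*

*Proof.* The function $H_\pm(\cdot,p)$ is bounded and continuous. Its $\bar z$-derivative is bounded, by (4.1) and Lemma 2. Apply the Cauchy–Green formula on the annulus $\varepsilon<|\zeta|<\rho$, and let $\varepsilon\downarrow0$, $\rho\uparrow1$. The inner circle contributes $O(\varepsilon)$. The integral over the outer circle tends to (5.1), by Lemma 1 and dominated convergence. This proves the identity. The bound follows from it, (3.1) and (5.3). ∎

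**Lemma 4.** *Let $\nu\ge2$, $\|U^0\|_\nu\le L$ and $4\kappa L<1$. Then the equation*
$$U=U^0+M(U,U)\tag{5.4}$$
*has exactly one solution in the ball $\|U\|_\nu\le2L$, and successive approximations starting at $0$ converge to it. For every $V$ in this ball,*
$$\|V-U\|_\nu\le(1-4\kappa L)^{-1}\|V-U^0-M(V,V)\|_\nu.\tag{5.5}$$

*Proof.* By (5.3) and bilinearity, the map $U\mapsto U^0+M(U,U)$ preserves the ball and has Lipschitz constant at most $4\kappa L$ there. Apply the contraction principle. ∎

## 6. Finding $H^0$ from the data

For $g\in\mathcal F$, let $h[g]$ denote the solution of (2.4) with $g$ in place of $f$. Let $b_\pm[g]$ and $H^0[g]$ be obtained from $h[g]$ by (3.3) and (5.1). Put
$$q=2^{\mu+1}\pi^2K_1E^{-1/2}\ln(1+4E).$$

**Lemma 5.** *Let $q<1$.*

*(a) For each $g\in\mathcal F$, equation (2.4) has a unique bounded solution, and successive approximations converge to it. In particular, $H^0[f]=H^0$.*

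*(b) Let $g,\tilde g\in\mathcal F$, $|g-\tilde g|_{\mu_0}\le\Delta$ and $0<\Delta\le2K_2$. Then*
$$\|H^0[g]-H^0[\tilde g]\|_{\mu_0}\le\Psi(\Delta):=\frac{2^{\mu_0/2}\Delta}{(1-q)^2}\Bigl(4+\ln E+\frac2\alpha\ln\frac{6K_2}\Delta\Bigr).$$

See Section 9 for the proof. Part (b) is needed only for stability.

## 7. Approximate finding of $\hat v$ from $f$

Suppose that
$$\eta<1,\qquad q<1,\qquad A+\kappa A^2\le L<\frac1{4\kappa}.\tag{7.1}$$
For fixed $K_1>N$, $L>2^{\mu/2}N$ and $\tau<1$, these conditions hold for all large $E$. The threshold is uniform for $\tau$ bounded away from $1$.

Novikov's procedure takes $g\in\mathcal F$ through the following steps.

1. Solve (2.4) by successive approximations and form $H^0[g]$.
2. Replace each value $H^0[g](k,p)$ by the nearest point of the disc $\{w\in\mathbb C:|w|\le L(1+|p|)^{-\mu}\}$. Call the result $U^0[g]$.
3. Solve (5.4) with $U^0=U^0[g]$ by successive approximations. Call the solution $U[g]$.
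4. Put $\hat v_\pm[g](p)=\lim_{z\to0}U[g]_\pm(z,p)$ for $0<|p|<R$.

Steps 1 and 3 are justified by Lemmas 5(a) and 4. The limit in step 4 exists because both terms on the right of (5.4) are continuous at $z=0$. The first is a truncated holomorphic function, and the second is the area Cauchy integral of a bounded function.

**Theorem 1.** *Let (2.1) and (7.1) hold, with any $\tau\in\,]0,1[$. Then*
$$\|\hat v-\hat v_\pm[f]\|_{\mu_0}\le\frac{2\kappa A^2}{(1-4\kappa L)(1+2\tau\sqrt E)^{\mu-\mu_0}}.\tag{7.2}$$
*For fixed $\tau$ and bounded $L$, this is $O(E^{-(\mu-\mu_0+1)/2}\ln E)$ as $E\to+\infty$.*

*Proof.* By Lemmas 5(a) and 3, $H^0[f]=H^0$ and $\|H^0\|_\mu\le L$. So step 2 changes nothing. Put $V=\chi H$. Then
$$\|V\|_{\mu_0}\le A\le L,\qquad\|H-V\|_{\mu_0}\le A(1+R)^{-(\mu-\mu_0)}.$$
By Lemma 3,
$$V-H^0-M(V,V)=M(H-V,H)+M(V,H-V).$$
Now (5.3) and (5.5), with $\nu=\mu_0$, bound $\|V-U[f]\|_{\mu_0}$ by the right side of (7.2). Let $z\to0$. Then $|k_\pm|\to\infty$, so $V_\pm(z,p)\to\hat v(p)$ by (2.3). ∎

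**Theorem 2.** *Under the same assumptions, let $g\in\mathcal F$, $|f-g|_{\mu_0}\le\Delta$ and $0<\Delta\le2K_2$. Then*
$$\|\hat v_\pm[f]-\hat v_\pm[g]\|_{\mu_0}\le\frac{\Psi(\Delta)}{1-4\kappa L}.\tag{7.3}$$

*Proof.* Projection onto a disc does not increase distances. So Lemma 5(b) gives $\|U^0[g]-U^0[f]\|_{\mu_0}\le\Psi(\Delta)$. Apply (5.5) with $U^0=U^0[f]$ and $V=U[g]$, and let $z\to0$. ∎

**Corollary 1.** *Let $v$ satisfy (1.2). Fix any $\tau\in\,]0,1[$, and put $v_\pm(x)=\int_{|p|<R}e^{-ipx}\hat v_\pm[f](p)\,dp$. Then*
$$\sup_x|v(x)-v_\pm(x)|=O(E^{-(n-3)/2}),\qquad E\to+\infty.$$

*Proof.* Take $0<\alpha<\min(1,s)$. Since $|e^{i\xi x}-1|\le2|\xi|^\alpha|x|^\alpha$, the functions $p^J\hat v$, $|J|\le n$, are bounded and $\alpha$-Hölder. Thus $\|\hat v\|_{\alpha,n}$ is controlled by the norms in (1.2). Schwartz functions are dense for those norms, so (2.1) holds with $\mu=n$. Finally,
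$$|v-v_\pm|\le4\pi R\,\|\hat v-\hat v_\pm[f]\|_2+\frac{4\pi N}{n-3}R^{3-n},$$
and we apply Theorem 1 with $\mu_0=2$. ∎

This contains Corollary 3 of [No2]. The $\varepsilon$ lost in the exponent there disappears simply through the choice $\mu_0=2$.

**Remark 1 (the procedure is that of [No2]).** The coordinate of [No2] is $\lambda=z^{\pm1}$. In the parametrization of $S_k$ used there,
$$2\,\mathbf e\xi=a(\rho+\rho^{-1})(\cos\varphi-1)\pm|p|\sin\varphi.$$
So our (5.1) and (5.2) become its (5.11) and (5.12). That paper discards one line of vectors $p$. A line meets a circle in at most two points, so no integral is affected. Steps 1–4 are therefore its procedure (8.4), including the truncation (8.7).

**Remark 2 (the estimates contain those of [No2]).** The constant $c_4$ there is required to satisfy its (4.11) and (4.12). The first requirement is Lemma 2. The second follows from $\ln(1+R)\le R$, which gives
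$$c_4\le3\pi^2\Bigl(\frac1{\sqrt y}+\frac{\sqrt2}{\sqrt E\,\min(1,2\sqrt y)}\Bigr),\qquad y=\frac{1-\tau^2}{4\tau^2}.$$
The truncation level there is
$$L=2^{\mu/2}N+\frac{c_7N^2}{(1-\eta)^2(1-\delta)E^{\beta/2}},$$
where $0<\beta<\min(\alpha,\sigma,1/2)$, $0\le\delta=O(E^{-\sigma/2})$, and $c_7$ is a sufficiently large constant.

Let $\tau\le1/2$. Then $\kappa\le CE^{-1/4}$, so $L\ge A+\kappa A^2$ for a suitable $c_7(\alpha,\mu,\sigma,\beta)$. The radius $r_*=\max(r_1,r_2)$ of [No2] is at least $2L$ and stays bounded as $E\to\infty$. Beyond a threshold independent of $\tau$, we thus have (7.1), $\eta\le1/3$ and $2\kappa r_*<1$. Then (7.2) gives
$$\|\hat v-\hat v_\pm[f]\|_{\mu_0}\le\frac{3c_5c_4\,2^\mu N^2}{(1-2c_5c_4r_*)(1-\eta)(1+2\tau\sqrt E)^{\mu-\mu_0}}.$$
This is exactly estimate (8.5) of Theorem 1 in [No2].

The stability estimate (8.8) of that paper follows from (7.3), up to the values of the constants. Take $\Delta=|f-g|_\mu$ and use $\Delta\ln(6K_2/\Delta)\le\varepsilon^{-1}(6K_2)^\varepsilon\Delta^{1-\varepsilon}$.

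## 8. Proof of Lemma 2

We may assume $\|U\|_\nu=\|V\|_\nu=1$. Put $P=|p|$, $s=|\xi|$ and $t=|p+\xi|$.

The triangle with vertices $0,-p,\xi$ has sides $P,s,t$ and is inscribed in $S_k$, so its area is $Pst/(4r)$. Its height over the side $[0,-p]$ is $|\mathbf e\xi|$. Therefore
$$|\mathbf e\xi|=\frac{st}{2r}.\tag{8.1}$$
Both $st$ and $1+P$ are at most $(1+s)(1+t)$. Hence
$$|\{U,V\}_\pm|\le\frac\pi{4\rho r}\int_{S_k}\frac{st\,d\varphi}{(1+s)^\nu(1+t)^\nu}\le\frac{\pi}{4\rho r(1+P)^{\nu-2}}\int_{S_k}\frac{d\varphi}{(1+s)(1+t)}.$$

Since $s+t\ge P$,
$$\frac1{(1+s)(1+t)}=\frac1{2+s+t}\Bigl(\frac1{1+s}+\frac1{1+t}\Bigr)\le F(s)+F(t),$$
where
$$F(u)=\frac1{(1+u)(1+\max(u,P))}.$$
Each of $s,t$ is the distance from a fixed point of $S_k$. If $\varphi\in[-\pi,\pi]$ is measured from that point, the distance is $2r|\sin(\varphi/2)|\ge2r|\varphi|/\pi$. As $F$ decreases,
$$\int_{S_k}\frac{d\varphi}{(1+s)(1+t)}\le\frac{2\pi}r\int_0^\infty F(u)\,du=\frac{2\pi}r\cdot\frac{1+\ln(1+P)}{1+P}.$$
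Thus
$$|\{U,V\}_\pm|\le\frac{\pi^2(1+\ln(1+P))}{2(1+P)^\nu}\cdot\frac{1+P}r\cdot\frac1{\rho r}.$$
Here $1+P\le3r$, because $r\ge\sqrt E>1$ and $P\le2r$. By (3.2), $\rho r\ge a(1+\rho^2)/2$. Since $a^2\ge(1-\tau^2)E$ and $P<R$, the lemma follows. ∎

## 9. Proofs of Lemmas 1 and 5

*Proof of Lemma 1.* We reduce the limit to the one in (B) by a similarity. Let $k=k_\pm(\zeta,p)$ and $k_\rho=k_\pm(\rho\zeta,p)$. By (3.2),
$$k_\rho=T(k+i\varepsilon\gamma),\qquad T=cQ,$$
where $c>0$ and $Q$ is a rotation about $\gamma$. As $\rho\uparrow1$, we have $T\to I$ and $\varepsilon\downarrow0$.

Substitute $\xi\mapsto T\xi$ in (2.2). This shows that $cH(k_\rho,T\,\cdot)$ solves (2.2) at the point $k+i\varepsilon\gamma$, with $\hat v$ replaced by $c\,\hat v\circ T$. Moreover, $c\,\hat v\circ T\to\hat v$ in $\mathcal H_{\alpha,\mu}$, since composition with $T$ is uniformly bounded and converges to the identity on $C_0^\infty$.

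For small $\varepsilon$ we have $(k+i\varepsilon\gamma)^2=E-\varepsilon^2\ge1$. So (A) and the Neumann series give
$$\|cH(k_\rho,T\,\cdot)-H(k+i\varepsilon\gamma,\cdot)\|_{\alpha,\mu}\to0.$$
By (B), $H(k_\rho,Tp)\to H_\gamma(k,p)$. The Hölder bound (2.3) allows us to replace $Tp$ by $p$. ∎

*Proof of Lemma 5(a).* Let $2\le\nu\le\mu$. One of $|k-m|$ and $|m-l|$ is at least $|k-l|/2$, so
$$\langle k-m\rangle^{-\nu}\langle m-l\rangle^{-\nu}\le2^\nu\langle k-l\rangle^{-\nu}\bigl(\langle k-m\rangle^{-2}+\langle m-l\rangle^{-2}\bigr).$$
Also,
$$\int_{\mathbb S_E}\langle k-m\rangle^{-2}dm=\int_0^{2\sqrt E}\frac{2\pi u\,du}{1+u^2}=\pi\ln(1+4E).$$
Let $B_g$ be the integral operator in (2.4), with $g$ in place of $f$. It follows that $B_g$ has norm at most $q|g|_\nu/K_1\le q$ for the norm $\sup_l\langle k-l\rangle^\nu|\cdot|$. Hence the Neumann series converges to the unique bounded solution, which has norm at most $K_1/(1-q)$. By (B), $h[f]=h$. ∎

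*Proof of Lemma 5(b).* The identity
$$h[g]-h[\tilde g]=(I-B_g)^{-1}\bigl(g-\tilde g+B_{g-\tilde g}h[\tilde g]\bigr)$$
and the preceding bounds give
$$|b_\pm[g]-b_\pm[\tilde g]|\le(1-q)^{-2}\langle p\rangle^{-\mu_0}|g-\tilde g|_{\mu_0}.\tag{9.1}$$

Let $Q$ be the rotation about $p$ through the angle $\pm t$, and put $g^Q(k,l)=g(Qk,Ql)$. Then $g^Q\in\mathcal F$. The rotation fixes $p$ and carries the pair $(k,\gamma)$ at $\zeta$ to the pair at $e^{it}\zeta$. Equation (2.4) is rotation covariant and uniquely solvable, so
$$b_\pm[g](e^{it}\zeta,p)=b_\pm[g^Q](\zeta,p).\tag{9.2}$$
If $\sqrt E|t|\le1$, then (2.6) gives $|g^Q-g|_{\mu_0}\le2K_2(\sqrt E|t|)^\alpha$. The same statements hold for $\tilde g$.

Put $w=(1-q)^2\langle p\rangle^{\mu_0}(b_\pm[g]-b_\pm[\tilde g])(\cdot,p)$. By (9.1) and (9.2), $|w|\le\Delta$ and
$$|w(e^{it}\zeta)-w(\zeta)|\le W(|t|),\qquad W(t)=\min\bigl(2\Delta,\ 4K_2(\sqrt E\,t)^\alpha\bigr).$$
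This also holds for $\sqrt E|t|>1$, because $\Delta\le2K_2$.

We finish with the classical Dini estimate for the Cauchy integral. Let $z=\rho\zeta_0$ with $|\zeta_0|=1$, and let $\zeta=e^{it}\zeta_0$ with $|t|\le\pi$. Then $|\zeta-z|\ge|\zeta-\zeta_0|/2\ge|t|/\pi$. Subtracting the constant $w(\zeta_0)$ gives
$$\Bigl|\frac1{2\pi i}\int_{|\zeta|=1}\frac{w(\zeta)\,d\zeta}{\zeta-z}\Bigr|\le\Delta+\int_0^\pi\frac{W(t)}t\,dt=\Delta\Bigl(1+\frac2\alpha+2\ln\frac\pi{t_0}\Bigr),$$
where $t_0=E^{-1/2}(\Delta/(2K_2))^{1/\alpha}$. Since $1+2\ln\pi<4$, $2e<6$ and $1+|p|\le\sqrt2\langle p\rangle$, this proves (b). ∎
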